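\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newcommand{\df}{\mathcal{D}}
\newcommand{\Cn}{\mathrm{Cn}}
\newcommand{\wf}{\mathrm{wf}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\rest}{{\upharpoonright}}

\title{Classifying the dependence logic consequences of first order theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Kontinen and V\"a\"an\"anen axiomatized the first order consequences of sentences of dependence logic. We study the dependence logic consequences of a complete decidable first order theory $T$, allowing a sentence to speak of finitely many models of $T$ side by side. The set of these consequences is invariant under forcing if and only if $T$ is $\omega$-stable and non-multidimensional. In that case we give an explicit complete test for consequence, and the set is complete for $\Pi^0_1$, $\Sigma^1_1$ or $\Pi^1_2$. For every other theory it is $\Pi^2_2$-hard. For unstable theories, and for superstable multidimensional ones, it is as complex as validity in full second order logic.
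\end{abstract}

\section{Introduction}

Validity in dependence logic is $\Pi_2$-complete in the L\'evy hierarchy, just like validity in second order logic \cite{V01,V07}. Kontinen and V\"a\"an\"anen \cite{KV}, using the approximations of Barwise \cite{B76}, showed that $T\models\psi$ nevertheless has a complete proof system when the conclusion $\psi$ is first order. Their theorem has been extended to independence logic \cite{Ha}, to open formulas \cite{KY} and to negatable conclusions \cite{Y}. One can also get completeness by passing to general models \cite{G}.

These results restrict the conclusion or change the semantics. A third possibility is to keep both and to restrict the structures. Thus we fix a first order theory $T$ and ask which sentences of dependence logic hold in all its models. A premise of dependence logic is a first order premise in a larger vocabulary, so problems of this form are exactly what the theorem of \cite{KV} leaves over. We show that their difficulty is governed by the place of $T$ in Shelah's classification theory.

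An example shows what can happen. Consider a sentence $\chi$ about three structures which says:
\begin{quote}
Some model of a fixed large finite part of ZFC contains copies of the three structures and violates the Continuum Hypothesis.
\end{quote}
This can be written in dependence logic. If the Continuum Hypothesis (CH) fails, all triples of infinite structures satisfy $\chi$. Suppose that CH holds. Take a large dense linear order, and a second one which is saturated beyond the size of the first. A model of set theory containing both has a long sequence in the second order. Every cut of that sequence is filled, and so the model contains every cut. We shall see that this forces it to contain every set of reals, and hence to satisfy CH. So $\chi$ holds in all triples of dense linear orders exactly when CH fails. On the other hand, it will turn out that $\chi$ holds in all triples of algebraically closed fields of characteristic $0$, whether CH is true or not.

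Let $\Cn(T)$ be the set of sentences of dependence logic that hold of all finite tuples of models of $T$, each sentence being about tuples of one length. For complete decidable $T$ we prove the following in ZFC.

\begin{center}\small
\begin{tabular}{|l|l|}\hline
$T$ & $\Cn(T)$ is complete for\\ \hline
$\omega$-stable, non-multidimensional, $\omega$-categorical & $\Pi^0_1$\\
$\omega$-stable, finitely many dimensions, not $\omega$-categorical & $\Sigma^1_1$\\
$\omega$-stable, exactly $\aleph_0$ dimensions & $\Pi^1_2$\\
classifiable, non-multidimensional, not $\omega$-stable & $\Pi^2_2$\\
superstable and multidimensional, or unstable & $\Pi_2$\\ \hline
\end{tabular}
\end{center}

Moreover, $\Cn(T)$ is $\Pi^2_2$-hard for \emph{every} theory outside the first three rows, and for every such theory $\chi$ is a consequence exactly when CH fails. This gives a dichotomy for all complete decidable theories: consequence in dependence logic is absolute for forcing precisely over the $\omega$-stable non-multidimensional ones. Over these we have a Completeness Theorem for arbitrary conclusions. In the first row it provides finite proofs of all non-consequences, and for no other theory is that possible.

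Two classes are missing from the table, and for them we do not determine the exact degree in ZFC. For stable unsuperstable $T$ we show that $\Cn(T)$ computes third order arithmetic, and is $\Pi_2$-complete if $V=L$. For superstable non-multidimensional theories that are not classifiable we prove only $\Pi^2_2$-hardness.

Baldwin and Shelah \cite{BS85} classified theories by the strength of second order quantifiers over their models. There the quantifiers may be negated and nested, and quantification over arbitrary functions is equally strong over all infinite structures. Hyttinen, Kangas and V\"a\"an\"anen \cite{HKV} relate the Main Gap to second order characterizability of single models. The sentences of dependence logic true in \emph{some} model of a complete theory are studied in \cite{HPQ}; for decidable $T$ they form a $\Pi^0_1$ set, by \cite{KV}.

Our upper bounds extend the methods of Vaught \cite{Va} and Morley \cite{Mo} for cardinals far apart. In the lower bounds, the use of models of set theory as witnesses is in the tradition of \cite{B72}. The idea that saturation together with an omitted type gives second order strength is due to Baldwin and Shelah \cite{BS11}, and Shelah \cite{Sh14} studied it for stable theories. These two papers concern Hanf numbers, and they are the closest to our lower bounds in method. Obtaining well-orders by comparing cardinalities goes back to Lindstr\"om \cite{Li}.

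Section 2 collects the results we quote. The tests for consequence are defined in Section 3 and proved complete in Section 4. Section 5 contains the lower bounds and the main theorems, and Section 6 has examples and questions.

\section{Preliminaries}

Dependence logic $\df$ is first order logic with the additional atoms ${=}(t_1,\dots,t_n)$, interpreted in team semantics. We deal only with sentences, and the following is all we need to know about them.

\begin{proposition}[\cite{V07}]\label{eso}
There are computable translations, in both directions, between sentences of $\df$ and logically equivalent existential second order sentences.
\end{proposition}

Throughout, $\tau$ is a finite relational vocabulary and $T$ is a complete first order $\tau$-theory with infinite models. In examples, functions are replaced by their graphs.

\begin{definition}
The \emph{sum} of $\tau$-structures $M_1,\dots,M_k$ is their disjoint union, with new unary predicates $P_1,\dots,P_k$ for the parts. Let $\tau_k$ be its vocabulary, and let $T_k$ be the first order theory whose models are the sums of $k$ models of $T$. Put
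\[\Cn(T)=\{(k,\psi):\psi\text{ is a $\tau_k$-sentence of $\df$ and }T_k\models\psi\}.\]
\end{definition}

Hardness and completeness refer to computable many-one reductions. A set of integers is $\Pi^2_2$ if it has a definition $\forall A\subseteq 2^\omega\,\exists B\subseteq 2^\omega\,\Theta$, where $\Theta$ quantifies only over reals and integers. A $\Pi^2_2$-hard set is not analytical. The class $\Pi_2$ is that of the L\'evy hierarchy. Every $\Pi_2$ statement can be effectively put in the form ``no $V_\beta$ satisfies $\sigma$'', with $\sigma$ first order (see \cite{V01}). For decidable $T$, the set $\Cn(T)$ is $\Pi_2$ by its definition.

Our references for stability theory are \cite{Ba,Pi96,Sh}. We use imaginaries when convenient. The \emph{dimensions} of a superstable theory are the non-orthogonality classes of its regular types. The theory is \emph{multidimensional} if their number is unbounded. It is non-multidimensional if and only if every non-algebraic type is non-orthogonal to every model. A theory is \emph{classifiable} if it is superstable and has NDOP and NOTOP. An \emph{$a$-model} is a model realizing all strong types over its finite subsets. We quote the usual computation of dimensions in $a$-prime models.

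\begin{proposition}[\cite{Sh}, Chapters IV, V and IX]\label{dim}
Let $T$ be superstable, let $p_i$ $(i\in S)$ be pairwise orthogonal regular types over an $a$-model $M_0$, and let $\kappa_i>|M_0|$. Let $M$ be $a$-prime over the union of $M_0$ and Morley sequences of length $\kappa_i$ in the $p_i$. Suppose $q$ is a stationary regular type over a finite subset of $M$, and $I$ is a maximal independent set of realizations of $q$ in $M$. If $q$ is non-orthogonal to $p_i$, then $|I|=\kappa_i$. If $q$ is orthogonal to every $p_i$, then $|I|\le|M_0|$.
\end{proposition}

\begin{definition}
Let $M_0$ be a countable model of $T$, and let $\cP$ be a set of non-algebraic complete types over $M_0$, each in at most countably many variables. For a function $\kappa$ from $\cP$ to cardinals, let $A(\kappa)$ be the union of $M_0$ and a family, independent over $M_0$, consisting of $\kappa(p)$ realizations of each $p\in\cP$. We call $(M_0,\cP)$ a \emph{frame} if for every $\kappa$ there is a model $M(\kappa)$ that is prime, atomic and minimal over $A(\kappa)$.
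\end{definition}

Here $T$ is assumed stable, so that $\kappa$ determines the type of $A(\kappa)$.

\begin{proposition}\label{structure}
\begin{enumerate}
\item {\rm(\cite{Pi83}, \cite[Chapter XV]{Ba})} Let $T$ be $\omega$-stable and non-multidimensional, $M_0$ a countable model, and $\cP$ a maximal set of pairwise orthogonal strongly regular types over $M_0$. Then $\cP$ is countable and meets every dimension, and $(M_0,\cP)$ is a frame. The dimension of $p$ in $M(\kappa)$ is $\kappa(p)$, and every $M\succ M_0$ is isomorphic over $M_0$ to some $M(\kappa)$.
\item {\rm(\cite[Chapter XII]{Sh}, \cite[Theorem 2.3]{HHL})} Let $T$ be classifiable and non-multidimensional. A countable model $M_0$, together with any set of types of enumerated countable proper elementary extensions of $M_0$, is a frame. Every model of $T$ is of the form $M(\kappa)$ for such a frame.
\item {\rm(\cite{La,CHL})} Let $T$ be $\omega$-categorical and superstable. Then $T$ is $\omega$-stable, and there are finitely many strongly minimal sets in $T^{eq}$ such that every dimension contains the generic type of a conjugate of one of them. If $T$ is non-multidimensional, it has finitely many dimensions.
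\end{enumerate}
\end{proposition}

Part 2 is the decomposition theorem for classifiable theories. The tree has only one level above its root, because no non-algebraic type is orthogonal to a model. In part 3, the strongly minimal sets come from applying the coordinatization theorem of \cite{CHL} repeatedly to the finitely many $1$-types, which have finite rank. The last assertion holds because types have finite multiplicity, and in a non-multidimensional theory regular types conjugate over $\mathrm{acl}^{eq}(\emptyset)$ are non-orthogonal.

\section{A system of tests for consequence}

We first describe the models of a theory by sequences of cardinals. We then attach to each description and each sentence $\psi$ a theory which tests whether $\psi$ holds for all values of the cardinals.

\begin{definition}
Let $\mu$ be an infinite cardinal. Consider a vocabulary of size at most $\mu$ that contains $\tau_k$ and unary predicates $U_\xi$ for $\xi<\gamma$, where $\gamma<\mu^+$. A \emph{$\mu$-presentation} is a set $\Delta$ of at most $\mu$ sentences $\forall\bar x\bigvee_j\phi_j(\bar x)$ in this vocabulary, with first order $\phi_j$ and possibly infinite disjunctions, such that:
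\begin{enumerate}
\item $\Delta$ implies $T_k$, and implies that the $U_\xi$ are pairwise disjoint;
\item for every strictly increasing sequence $(\kappa_\xi)_{\xi<\gamma}$ of cardinals $\ge\mu$, there are models of $\Delta$ with $|U_\xi|=\kappa_\xi$ for all $\xi$, and their $\tau_k$-reducts are all isomorphic.
\end{enumerate}
The reducts arising in 2 are said to be \emph{presented} by $\Delta$.
\end{definition}

\begin{lemma}\label{atomic}
Given a frame, every model $M$ atomic over $A(\kappa)$ is isomorphic to $M(\kappa)$.
\end{lemma}

\begin{proof}
By primeness we may assume $M(\kappa)\prec M$. Suppose $b\in M\setminus M(\kappa)$. Closing off in $\omega$ steps, choose a countable $M'\prec M$ containing $b$ with three properties: $M'\cap M(\kappa)\prec M'$; the set $A'=M'\cap A(\kappa)$ is the union of $M_0$ and a subfamily; and $M'$ is atomic over $A'$. Then $A'=A(\kappa')$ for some $\kappa'$, and $M'\cong M(\kappa')$ over $A'$ by the uniqueness of countable atomic models. So $M'$ is minimal over $A'$. This is absurd, as $M'\cap M(\kappa)$ includes $A'$ and omits $b$.
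\end{proof}

Let $(M_0,\cP)$ be a frame with $|\cP|\le\mu$. A \emph{shape} consists of a set $\cQ\subseteq\cP$, a cardinal $\kappa(p)<\mu$ for each $p\in\cP\setminus\cQ$, and a map $\ell$ from $\cQ$ onto an ordinal $\gamma$. An increasing sequence $(\kappa_\xi)_{\xi<\gamma}$ of cardinals $\ge\mu$ extends $\kappa$ to $\cP$, by $\kappa(p)=\kappa_{\ell(p)}$. Every function from $\cP$ to cardinals arises in this way.

For a given shape, take constants for $M_0$ and for the realizations in $A(\kappa)$ of the types outside $\cQ$. For each $p\in\cQ$ take a sequence $g_p$ of unary function symbols, one for each variable of $p$. Let $\Delta$ express the following.
\begin{enumerate}
\item[(i)] $T$ holds, and the $U_\xi$ are pairwise disjoint.
\item[(ii)] The constants and the tuples $g_p(u)$, for $p\in\cQ$ and $u\in U_{\ell(p)}$, together have the type of the corresponding members of $A(\kappa)$.
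\item[(iii)] Every finite tuple has an isolated type over the set described in (ii).
\end{enumerate}
For $k$ summands, take a frame for each, relativize these axioms to the $P_i$, and let one map $\ell$ be defined on the disjoint union of the $k$ sets $\cQ$.

\begin{proposition}\label{pres}
Each such $\Delta$ is a $\mu$-presentation. Every sum of models of the form $M(\kappa)$ is presented by one of them.
\end{proposition}

\begin{proof}
All $\kappa_\xi$ are infinite, so the finite configurations occurring in $A(\kappa)$ depend only on the shape. Hence (ii) is a set of first order sentences depending only on the shape. For the same reason the shape determines which formulas, with which patterns of parameters, isolate complete types over $A(\kappa)$. So (iii) consists of sentences $\forall\bar x\bigvee\exists\bar u(\dots)$, with one disjunct for each isolating formula and pattern. The model $M(\kappa)$ expands to a model of $\Delta$ with $|U_\xi|=\kappa_\xi$. Uniqueness is Lemma~\ref{atomic}.
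\end{proof}

By definability of types, the type of an independent family is arithmetical in the types of its members. Therefore $\Delta$ is arithmetical in a real coding the frames and the shape when $\mu=\aleph_0$. When $\mu=2^{\aleph_0}$, it is analytical in a set of reals coding them. In both cases $\ell$ is coded by the prewellordering that it induces.

In one case the infinite disjunctions can be avoided.

\begin{proposition}\label{fopres}
Let $T$ be $\omega$-categorical, $\omega$-stable and non-multidimensional. From $k$ one can compute finitely many $\aleph_0$-presentations, each consisting of $T_k$ and one first order sentence, which together present all models of $T_k$.
\end{proposition}

\begin{proof}
By Proposition~\ref{structure}(3), choose a finite tuple $a$ and strongly minimal sets $D_1,\dots,D_d$ over $a$, one for each dimension. Every model realizes $\tp(a)$. By Proposition~\ref{structure}(1), the cardinalities $|D_i(M)|$ can be any infinite cardinals.

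They also determine $M$. Indeed, choose a countable $M_0\prec M$ containing $a$ and including those $D_i(M)$ that are countable. The pair $(M_0,a)$ is unique up to isomorphism. The dimension in $M$ of the generic type of $D_i$ over $M_0$ is $0$ if $D_i(M)$ is countable, and $|D_i(M)|$ otherwise. Now apply Proposition~\ref{structure}(1).

For each map $\ell$ from $\{1,\dots,k\}\times\{1,\dots,d\}$ onto an ordinal, take the sentence saying that the $U_\xi$ are disjoint, that new constants realize $\tp(a)$ in each summand, and that new functions induce bijections between $D_i$ in the $j$th summand and $U_{\ell(j,i)}$.
\end{proof}

Let $\Delta$ be a $\mu$-presentation and $\psi$ a $\tau_k$-sentence of $\df$. Write $\psi$ as $\exists\bar f\,\psi_0$, with $\psi_0$ first order and $\bar f$ new. Let $L^*$ be the result of adding $\bar f$, and then Skolem functions for all formulas, to the vocabulary of $\Delta$. Take further constants $c_{\xi,n}$ for $\xi<\gamma$ and $n<\omega$, ordered lexicographically. We call $\xi$ the \emph{level} of $c_{\xi,n}$. Two increasing tuples are \emph{similar} if they have the same sequence of levels.

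\begin{definition}
The \emph{test theory} $\Gamma(\Delta,\psi)$ consists of $\Delta$, $\psi_0$, the Skolem axioms and the following.
\begin{enumerate}
\item Generators: $U_\xi(c_{\xi,n})$, and $c_{\xi,n}\ne c_{\xi,m}$ for $n\neq m$.
\item Indiscernibility: $\phi(\bar c)\leftrightarrow\phi(\bar d)$, for first order $L^*$-formulas $\phi$ and similar $\bar c,\bar d$.
\item Dependence on lower levels:
\[U_\xi(t(\bar b,\bar c))\to t(\bar b,\bar c)=t(\bar b,\bar d),\]
where $t$ is an $L^*$-term, the constants $\bar b$ have levels $\le\xi$, and $\bar c,\bar d$ are similar with all levels $>\xi$.
\end{enumerate}
\end{definition}

Sentences $\forall\bar x\bigvee_j\phi_j$ pass to elementary substructures. So a satisfiable test theory has a model of size at most $\mu$.

\section{The Completeness Theorem}

We show that the test is sound and complete, and derive the upper bounds in the table.

\begin{theorem}\label{complete}
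For a $\mu$-presentation $\Delta$ and a sentence $\psi$ of $\df$, the following are equivalent:
\begin{description}
\item[(I)] $\psi$ holds in every structure presented by $\Delta$.
\item[(II)] $\Gamma(\Delta,\psi)$ has a model.
\end{description}
\end{theorem}

\begin{proof}
Let $\mathfrak B$ be a model of the test theory, and let cardinals $\kappa_\xi\ge\mu$ be given in increasing order. By indiscernibility and compactness there is an $L^*$-structure $\mathfrak C$, generated by elements $c_{\xi,i}$ with $i<\kappa_\xi$, in which every increasing tuple of generators has the type of the similar tuples in $\mathfrak B$. Every finite tuple of $\mathfrak C$ has the $L^*$-type of a tuple of $\mathfrak B$. Thus $\mathfrak C$ satisfies $\Delta$ and $\psi_0$. By the third group of axioms, an element of $U_\xi$ is determined by a term, finitely many generators of level $\le\xi$, and a finite sequence of levels. So $|U_\xi|=\kappa_\xi$. The reduct of $\mathfrak C$ is therefore the structure presented by $\Delta$ for these cardinals, and it satisfies $\psi$. This proves (I) from (II).

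Now assume (I). Let $\delta=(2^\mu)^+$ and define recursively
\[\nu_\xi=\mu+\sum_{\zeta<\xi}\lambda_\zeta,\qquad \lambda_\xi=\beth_\delta(\nu_\xi).\]
There is an $L^*$-structure $\mathfrak A$ with $|U_\xi|=\lambda_\xi$ satisfying $\Delta$, $\psi_0$ and the Skolem axioms. Give the elements of $U_\xi$ level $\xi$, and well-order $\bigcup_\xi U_\xi$ with lower levels first. Put $U_{<\xi}=\bigcup_{\zeta<\xi}U_\zeta$.

For $\alpha<\delta$, an \emph{$\alpha$-system} is a sequence of sets $H_\xi\subseteq U_\xi$ with $|H_\xi|\ge\beth_\alpha(\nu_\xi)$. It is \emph{$n$-homogeneous} if any two similar tuples from $\bigcup_\xi H_\xi$, of length at most $n$ and with least level $\xi$, have the same type over $U_{<\xi}$.

We claim that an $n$-homogeneous $(\alpha+\omega)$-system has an $(n+1)$-homogeneous $\alpha$-subsystem. Fix $\xi$. Colour each increasing tuple $\bar u$ from $H_\xi$ of length at most $n+1$ by the function
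\[s\mapsto\tp(\bar u\bar w/U_{<\xi}).\]
Here $s$ is a non-decreasing sequence of at most $n$ levels above $\xi$, possibly empty, and $\bar w$ is an increasing tuple from the system with levels $s$. By $n$-homogeneity the choice of $\bar w$ does not matter. There are at most $(2^{\nu_\xi})^\mu=2^{\nu_\xi}$ colours. The Erd\H os--Rado Theorem gives a subset of $H_\xi$ of size at least $\beth_\alpha(\nu_\xi)$ on which the colour depends only on the length of $\bar u$. These subsets, for all $\xi$, form the required system.

The \emph{diagram} of an $n$-homogeneous system assigns to each non-decreasing sequence of at most $n$ levels the type over $\emptyset$ of the increasing tuples with these levels. There are at most $2^\mu$ diagrams. We choose diagrams $d_0\subseteq d_1\subseteq\cdots$ such that $d_n$ belongs to an $n$-homogeneous $\alpha$-system for every $\alpha<\delta$. For $n=0$ use the sets $U_\xi$. Given $d_n$, the claim supplies for each $\alpha$ an $(n+1)$-homogeneous $\alpha$-system whose diagram extends $d_n$. As $\delta$ is regular, one diagram occurs for cofinally many $\alpha$, and hence serves for all $\alpha$.

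By compactness, interpret the $c_{\xi,n}$ so that their increasing tuples have the types prescribed by $\bigcup_n d_n$, and take their Skolem hull. It realizes only $L^*$-types realized in $\mathfrak A$, so it satisfies $\Delta$, $\psi_0$ and the Skolem axioms. The first two groups of axioms hold by construction. For an axiom of the third group, it suffices to check it when its constants are interpreted, preserving order and levels, in an $n$-homogeneous system with diagram $d_n$ and $n$ large. There $\bar c$ and $\bar d$ have the same type over $U_{<\xi+1}$. This set contains $\bar b$, and it contains $t(\bar b,\bar c)$ if the antecedent holds. So $t(\bar b,\bar c)=t(\bar b,\bar d)$.
\end{proof}

\begin{corollary}\label{upper}
Let $T$ be decidable, superstable and non-multidimensional.
\begin{enumerate}
\item If $T$ is $\omega$-categorical, $\Cn(T)$ is $\Pi^0_1$.
\item If $T$ is $\omega$-stable with finitely many dimensions, $\Cn(T)$ is $\Sigma^1_1$.
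\item If $T$ is $\omega$-stable, $\Cn(T)$ is $\Pi^1_2$.
\item If $T$ is classifiable, $\Cn(T)$ is $\Pi^2_2$.
\end{enumerate}
\end{corollary}

\begin{proof}
1. By Proposition~\ref{fopres} and the theorem, $T_k\not\models\psi$ if and only if a contradiction is derivable from one of finitely many effectively given first order theories.

2. The prime model $M_0$ has a copy with arithmetical elementary diagram. The types over it form a countable arithmetical set, so each is hyperarithmetical. Hence there is a hyperarithmetical frame $(M_0,\cP)$ as in Proposition~\ref{structure}(1), with $\cP$ finite. Every model extends a copy of $M_0$. With $\mu=\aleph_0$ the shapes are finite objects. Now $T_k\models\psi$ if and only if for every shape the test theory has a countable model. This is $\Sigma^1_1$.

3. Use the same criterion, quantifying also over the frames of Proposition~\ref{structure}(1) with $M_0$ prime. Orthogonality of types $p,q$ over a countable model is arithmetical, since it says that all finite powers of $p$ and $q$ are weakly orthogonal. Strong regularity is tested in countable extensions of $M_0$, and maximality of $\cP$ says that no non-algebraic type over $M_0$ is orthogonal to all its members. These conditions, and the well-foundedness of the order coding $\ell$, are $\Pi^1_1$. The criterion thus has the form $\forall x(\Pi^1_1\to\Sigma^1_1)$.

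4. Use Proposition~\ref{structure}(2) with $\mu=2^{\aleph_0}$. Frames and shapes are coded by sets of reals, and so is a model of size at most $\mu$ with its first order satisfaction relation. To say that the codes are correct, and that the model satisfies the test theory, needs only quantifiers over reals.
\end{proof}

\section{The Classification Theorem}

\subsection{A roadmap for the proof}

The lower bounds all come from one construction, and they use only three summands.
\begin{enumerate}
\item To a sentence $\theta$ of set theory we attach a sentence $\psi_\theta$ of $\df$. It says that the given structures lie in some model of $\theta$, possibly ill-founded. If $\theta$ is true, $\psi_\theta$ is a consequence of $T$.
\item To refute $\psi_\theta$ for false $\theta$, we need models of $T$ which force a counterexample to $\theta$ into every model of set theory containing them.
\item An unstable theory can force in any set, by means of cuts.
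\item A theory that is not $\omega$-stable can force in all reals and any set of reals, by realizing and omitting types.
\item A superstable theory with $\lambda$ dimensions can force in any subset of $\lambda$, by the relative sizes of the dimensions.
\end{enumerate}

\subsection{From set theory to dependence logic}

Fix a finite part $Z$ of ZFC which proves the finitely many elementary theorems that we use inside models of set theory. The well-founded part $\wf(N)$ of a model $N$ of $Z$ is identified with a transitive set. We call $N$ an $\omega$-model if $\omega\in\wf(N)$.

\begin{definition}
A \emph{host} of $(M_1,M_2,M_3)$ is a model $N$ of $Z$ with three elements which $N$ regards as infinite $\tau$-structures and which, seen from outside, are isomorphic to $M_1,M_2,M_3$. The theory $T$ \emph{captures} a set $x$ if it has three models such that $x\in\wf(N)$ for each of their hosts $N$.
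\end{definition}

We identify the $M_i$ with their copies in the host. Satisfaction of standard formulas in $M_i$ is computed correctly by $N$. The \emph{true size} of an element of $N$ is the cardinality of its set of $N$-members.

\begin{lemma}\label{reduction}
From a sentence $\theta$ of set theory one can compute a $\tau_3$-sentence $\psi_\theta$ of $\df$ which holds in a sum of three infinite structures exactly when they have a host satisfying $\theta$. If $\theta$ is true, then $T_3\models\psi_\theta$.
\end{lemma}

\begin{proof}
By the L\"owenheim--Skolem Theorem a host can be taken to be no larger than the sum. Its membership relation and the three isomorphisms can then be quantified existentially, and Proposition~\ref{eso} applies. If $\theta$ is true, the Reflection Theorem gives a host of the form $V_\alpha$.
\end{proof}

We use this only for sentences $\theta(e)$ obtained by substituting numerals in a fixed formula, so one instance of reflection suffices each time.

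\begin{proposition}\label{hard}
The set $\Cn(T)$ is always $\Pi^0_1$-hard. Moreover:
\begin{enumerate}
\item If $T$ captures $\omega$, it is $\Sigma^1_1$-hard.
\item If $T$ captures $\langle\omega,r\rangle$ for every $r\subseteq\omega$, it is $\Pi^1_2$-hard.
\item If $T$ captures $\langle V_{\omega+1},A\rangle$ for every $A\subseteq2^\omega$, it is $\Pi^2_2$-hard, and $T_3\models\psi_{\neg\mathrm{CH}}$ if and only if CH fails.
\item If $T$ captures $V_{\omega+2}$, true third order arithmetic reduces to it.
\item If $T$ captures every set, it is $\Pi_2$-hard.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{reduction} it suffices to find, for each false $\theta$ in the relevant class, three models all of whose hosts satisfy $\neg\theta$.

A false $\Pi^0_1$ sentence is refuted in $Z$. A false $\Sigma^1_1$ sentence fails in every $\omega$-model. If a $\Pi^1_2$ sentence is false, some real $r$ has a $\Pi^1_1$ property witnessing this, and it retains the property in every $\omega$-model containing it. Likewise a false $\Pi^2_2$ sentence fails in every model whose well-founded part contains $V_{\omega+1}$ and a counterexample $A$. If CH holds, take $A$ to code a well-order of the reals with countable initial segments. Part 4 is immediate. Finally, if $V_\beta\in\wf(N)$, then $N$ regards $V_\beta$ as its own $\beta$th level. So if $V_\beta\models\sigma$, then $N$ does not satisfy ``no $V_\beta$ satisfies $\sigma$''.
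\end{proof}

\begin{lemma}\label{hosts}
Let $N$ be a host of models $M_1,M_2,M_3$ of $T$.
\begin{enumerate}
\item If $M_1$ omits a type over $\emptyset$ realized in $M_2$, then $N$ is an $\omega$-model.
\item Suppose $N$ is an $\omega$-model and $M_2$ is $\lambda^+$-saturated, $\lambda$ infinite. If $\Sigma\in N$ is a set of formulas of true size at most $\lambda$, finitely satisfiable in $M_2$, then $N$ contains a realization of $\Sigma$ in $M_2$.
\item For every set $x$ there are an infinite cardinal $\lambda$ and $A\subseteq\lambda$, not depending on $N$, such that $\langle\lambda,A\rangle\in\wf(N)$ implies $x\in\wf(N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $a\in M_2$ realize the type. For every standard $n$, some tuple of $M_1$ agrees with $a$ on the first $n$ formulas. If $N$ had nonstandard integers, then by overspill this would hold in $N$ for a nonstandard $n$, and $M_1$ would realize the type.

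2. We may assume that $\Sigma$ is infinite. A set which $N$ injects into $\Sigma$ has true size at most $\lambda$, so every type over it is realized in $M_2$. Hence $N$ regards $M_2$ as $|\Sigma|^+$-saturated, and it realizes $\Sigma$ one variable at a time.

3. Let $A$ code, by G\"odel pairing, a copy of the membership relation on the transitive closure of $\{x\}$. The Mostowski collapse can be taken in $N$.
\end{proof}

\subsection{Unstable theories}

\begin{proposition}\label{unstable}
An unstable theory captures every set.
\end{proposition}

\begin{proof}
Choose $\phi(\bar x,\bar y)$ with arbitrarily long \emph{chains}, that is, sequences $(a_l)$ such that $\phi(a_l,a_{l'})$ holds exactly when $l<l'$. Let $\nu$ be an infinite cardinal and $\lambda=2^\nu$. Take $M_1$ of size $\lambda$, a $\lambda^+$-saturated $M_2$, and any $M_3$. Let $N$ be a host. By Lemma~\ref{hosts}(3) it suffices to show that $\wf(N)$ contains every subset of $\nu$.

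Suppose $N$ contains a chain in $M_2$ indexed by a linear order $L$ of true size at most $\lambda$. For any proper initial segment $C$ of $L$, chosen outside $N$, the set
\[\{\phi(a_l,\bar y):l\in C\}\cup\{\neg\phi(a_l,\bar y):l\notin C\}\]
is finitely satisfied by members of the chain. So it is realized in $M_2$, and $N$ defines $C$ from a realization.

If $N$ were not an $\omega$-model, it would by overspill contain a chain of nonstandard finite length. That length injects into $M_1$, so its true size is at most $\lambda$. Then $N$ would contain the standard cut, which is impossible. Hence $N$ is an $\omega$-model. By Lemma~\ref{hosts}(2), every linear order in $N$ of true size at most $\lambda$ indexes a chain in $N$. So all its initial segments belong to $N$.

Apply this to an order on $M_1$ which $N$ regards as a well-order. Every nonempty final segment is in $N$ and so has a least element. Thus the order is a true well-order, and $\lambda\in\wf(N)$.

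Suppose finally that $\alpha\le\nu$ is least such that some $f\colon\alpha\to2$ is missing from $N$. Then $\alpha$ is a limit ordinal. The set $L$ of eventually zero functions $\alpha\to2$, ordered lexicographically, belongs to $N$ and has size at most $\lambda$. Hence $C=\{g\in L:g\le f\}$ is in $N$. But $f\rest\xi$ is the greatest of the $g\rest\xi$ with $g\in C$. So $f\in N$, a contradiction.
\end{proof}

\subsection{Stable theories that are not $\omega$-stable}

In this subsection $T$ is stable and not $\omega$-stable. We fix a countable model $M_1$, which omits a non-isolated type over $\emptyset$ if there is one.

\begin{lemma}\label{reals}
If $M_2$ is $\aleph_1$-saturated, then $V_{\omega+1}\in\wf(N)$ for every host $N$ of $(M_1,M_2,M_3)$.
\end{lemma}

\begin{proof}
We first show that $N$ is an $\omega$-model. By Lemma~\ref{hosts}(1) we may assume that $T$ is $\omega$-categorical. The integers of $N$ inject into $M_1$, so every set countable in $N$ is truly countable. Let $B\prec M_2$ be countable in $N$. Being the countable model of $T$, it has uncountably many $1$-types over it, and all are realized in $M_2$.

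Let $a\in M_2$. By stability, for each standard $n$ there is a finite list of formulas over $B$ which define the $\phi$-types of $a$ over $B$ for the first $n$ formulas $\phi$. If $N$ is not an $\omega$-model, it has such a list for some nonstandard $n$. This list determines $\tp(a/B)$. But all these lists belong to one set that is countable in $N$, a contradiction.

Next we find $B\subseteq M_2$, countable in $N$, such that $N$ regards $S_1(B)$ as uncountable. Suppose no finite $B$ will do. Then $N$ can build a countable $B$ which realizes every $1$-type over a finite subset of $B$ that is realized in $M_2$. This $B$ is truly a countable saturated model. It is therefore universal, and $S_1(B)$ is truly uncountable. All its members are realized in $M_2$ and so lie in $N$. Hence $B$ is as required.

Now $N$ contains a binary tree of consistent formulas over $B$, in which the two successors of a formula imply it and contradict each other. Every true branch is realized in $M_2$, and $N$ reads off the branch from a realization. So $N$ contains all reals.
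\end{proof}

To code a set of reals we need a perfect set of types that can be realized and omitted at will. Results of this kind go back to Shelah \cite{Sh}. We give a direct proof, using the box argument of Erd\H os \cite{Er}.

\begin{lemma}\label{free}
Let $M$ be a countable model, and let $\theta_s(x)$, $s\in2^{<\omega}$, be consistent formulas over $M$ such that $\theta_{s0}$ and $\theta_{s1}$ imply $\theta_s$ and contradict each other. There is $h\colon2^{<\omega}\to2^{<\omega}$ with the following property. For every $A\subseteq2^\omega$ some $M_A\succ M$ realizes $\{\theta_{h(\eta\rest n)}:n<\omega\}$ exactly when $\eta\in A$.
\end{lemma}

\begin{proof}
Add to $M$ Skolem functions and constants for its elements, and enumerate the terms. Choose $e_s\in M$ satisfying $\theta_s$. The \emph{measure} of a formula $\phi(x_1,\dots,x_m)$ is the limit, along a fixed non-principal ultrafilter on the integers $j$, of the proportion of $(s_1,\dots,s_m)\in(2^j)^m$ for which $\phi(e_{s_1},\dots,e_{s_m})$ holds. It is finitely additive, and it has two further properties.
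\begin{enumerate}
\item[(a)] If $\phi$ has positive measure, so has its \emph{double} $\bigwedge_{\epsilon\in2^m}\phi(x_{1\epsilon_1},\dots,x_{m\epsilon_m})$. Indeed, by the Cauchy--Schwarz inequality the measure of $\phi(x,\bar y)\wedge\phi(x',\bar y)$ is at least the square of that of $\phi$. Apply this $m$ times.
\item[(b)] If $x$ does not occur in the term $t$, then $\bigvee_{s\in2^l}(\theta_s(x)\wedge\theta_s(t))$ has measure at most $2^{-l}$.
\end{enumerate}

We construct formulas $\phi_n(x_u:u\in2^n)$ of positive measure, and $h(u)$ for $u\in2^n$. The formula $\phi_{n+1}$ will imply the double of $\phi_n$. For each $u$, the formula $\phi_n$ will imply $\theta_{h(u)}(x_u)$, and also $\neg\theta_{h(u)}(t(x_{v_1},\dots,x_{v_r}))$ whenever $t$ is among the first $n$ terms and all $v_i\ne u$.

Start with $\phi_0=\theta_\emptyset$ and $h(\emptyset)=\emptyset$. At the next stage take the double of $\phi_n$. For large $l$ it keeps positive measure after we exclude the finitely many relevant events of the form (b). Then choose the $h(u)\in2^l$ so that its conjunction with $\bigwedge_u\theta_{h(u)}(x_u)$ still has positive measure.

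Take new constants $b_\eta$, $\eta\in2^\omega$, and the sentences $\phi_n(b_{\eta_u}:u\in2^n)$ for all $n$ and all choices of $\eta_u\supset u$. Finitely many of them can be satisfied in $M$: take a solution $(x_v)$ of $\phi_{n'}$ for large $n'$, and interpret $b_\eta$ as $x_{\eta\rest n'}$. In an elementary extension satisfying all of them, let $M_A$ be the Skolem hull of $\{b_\eta:\eta\in A\}$. Each $b_\eta$ realizes the type belonging to $\eta$. If $\eta\notin A$, any element $t(b_{\eta_1},\dots,b_{\eta_r})$ of $M_A$ fails $\theta_{h(\eta\rest n)}$ for large $n$.
\end{proof}

\begin{proposition}\label{superstable}
If $T$ is superstable and not $\omega$-stable, it captures $\langle V_{\omega+1},A\rangle$ for every $A\subseteq2^\omega$.
\end{proposition}

\begin{proof}
Take a countable model $M$ with uncountably many $1$-types. By superstability each is the unique non-forking extension of its restriction to $\mathrm{acl}^{eq}(a)$, for some finite $a$ in $M$. So for one $a$ there are uncountably many types over $\mathrm{acl}^{eq}(a)$. This gives formulas $\theta_s$ as in Lemma~\ref{free}, each definable over every model containing $a$.

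Let $M_2$ be $\aleph_1$-saturated, let $M_3=M_A$, and let $N$ be a host. It contains all reals. It also contains an enumeration of a countable $B\prec M_3$ containing $a$. Relative to that enumeration, a sequence of definitions over $B$ of the formulas $\theta_{h(u)}$ is a real. So $N$ contains this sequence, and it defines $A$ as the set of $\eta$ whose type is realized in $M_3$.
\end{proof}

\begin{proposition}\label{strict}
If $T$ is stable and not superstable, it captures every ordinal, and it captures $V_{\omega+2}$.
\end{proposition}

\begin{proof}
Choose $b$, finite tuples $\emptyset=a_0\subseteq a_1\subseteq\cdots$, and formulas $\phi_n(x,a_{n+1})$ true of $b$ and forking over $a_n$. For any set $X$, copying this sequence along Morley sequences gives a tree $(a_\sigma)_{\sigma\in X^{<\omega}}$ with two properties. First, for each $\eta\in X^\omega$ the \emph{branch type} $\{\phi_n(x,a_{\eta\rest(n+1)}):n<\omega\}$ is consistent. Second, for $\sigma\in X^n$, any $k_n$ of the formulas $\phi_n(x,a_{\sigma i})$, $i\in X$, are inconsistent. The integers $k_n$ do not depend on $X$. Both properties are expressed by first order formulas in the $a_\sigma$.

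Let $M_3$ be any model, of size $\lambda$, let $M_2$ be $\lambda^+$-saturated, and let $N$ be a host. We claim that $N$ contains every $\omega$-sequence $\eta$ from $X=M_3$. By Lemma~\ref{reals} it contains the sequences $(\phi_n)$ and $(k_n)$. By Lemma~\ref{hosts}(2) it contains such a tree in $M_2$. Some $c\in M_2$ realizes the branch type of $\eta$. The nodes $\sigma$ such that $c$ satisfies all formulas along $\sigma$ form a finitely branching tree in $N$. This tree is countable in $N$, and $N$ has all reals, so $N$ has all its branches. In particular $\eta\in N$.

It follows that a well-order of $M_3$ in the sense of $N$ is a true well-order. So $T$ captures every ordinal.

For the second assertion we choose $M_3$ more carefully. For each $A\subseteq\omega^\omega$ take a tree $(a^A_\sigma)_{\sigma\in\omega^{<\omega}}$ whose branches have the type of $(a_n)$. Above each branch $\eta\in A$ put a realization of its branch type. Choose all these tuples one at a time, each independent from the earlier ones over its predecessors. Then any two downward closed parts of the resulting forest are independent over their intersection. Let $C$ be the union of the tuples.

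Extend $C$ to a model $M_3$ by adding witnesses to formulas one at a time, each independent from everything earlier over the parameters of its formula. Tracing these finite parameter sets back and using transitivity, we see that each $c\in M_3$ is independent from $C$ over some finite $F\subseteq C$.

Suppose that $c$ realizes the branch type of some $\eta\notin A$ in the tree for $A$. No tuple was put above $\eta$. So for large $n$ the tuple $a^A_{\eta\rest(n+1)}$ is independent from $F$ over $a^A_{\eta\rest n}$. By transitivity it is independent from $c$ over $a^A_{\eta\rest n}$, contrary to the choice of $\phi_n$. Thus $A$ is exactly the set of branches of its tree realized in $M_3$.

By the claim, a host contains each of these countable trees. So it contains every subset of $\omega^\omega$, and hence $V_{\omega+2}$.
\end{proof}

\subsection{Theories with many dimensions}

\begin{proposition}\label{many}
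Let $T$ be superstable with at least $\lambda$ dimensions, $\lambda$ infinite. Then $T$ captures $\langle\lambda,A\rangle$ for every $A\subseteq\lambda$.
\end{proposition}

\begin{proof}
Take pairwise orthogonal regular types $p_i$, $i<\lambda$, over an $a$-model $M_0$, and strictly increasing cardinals $\kappa_i>|M_0|$. Let $M_2$ and $M_3$ be the models of Proposition~\ref{dim} for $S=A$ and $S=\lambda\setminus A$.

Suppose first that $T$ is not $\omega$-categorical, and let $M_1$ omit a type over $\emptyset$. Then every host $N$ is an $\omega$-model. In an $\omega$-saturated model, $\phi(x,c)$ divides over a finite tuple $b$ if and only if for some $k$ there are arbitrarily long finite sequences of realizations of $\tp(c/b)$ whose instances of $\phi$ are $k$-inconsistent. So $N$ computes independence of finite tuples of $M_2$ and $M_3$ correctly. By superstability, stationarity, regularity and orthogonality of types over finite sets can be tested on finite extensions of the base. Hence $N$ computes these correctly too.

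Inside $N$, choose one type $q$ from each non-orthogonality class of stationary regular types over finite subsets of $M_2$, and a maximal independent set $I_q$ of realizations of $q$ in $M_2$. Do the same in $M_3$. These sets are truly maximal independent. By Proposition~\ref{dim}, for each $i<\lambda$ exactly one of them has true size $\kappa_i$, and it comes from $M_2$ if and only if $i\in A$. All others have true size at most $|M_0|$.

Between any two sets $N$ has an injection in some direction. So it compares cardinalities correctly whenever the true sizes differ. Let $I$ be the chosen set of true size $\kappa_0$, and let $W\in N$ be the collection of chosen sets into which $N$ injects $I$. Ordered by cardinality in $N$, the collection $W$ has true order type $\lambda$. Its members from $M_2$ occupy the positions in $A$. Collapsing $W$ in $N$ gives $\langle\lambda,A\rangle\in\wf(N)$.

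Suppose next that $T$ is $\omega$-categorical. By Proposition~\ref{structure}(3) we can take the $p_i$ to be generic types of conjugates of one strongly minimal set $D(x,a)$. Both $\tp(a)$ and non-orthogonality of two conjugates are defined by single first order formulas. So any host, whether known to be an $\omega$-model or not, can choose one conjugate $D(x,a')$ from each class in $M_2$ and in $M_3$. Its true size is its dimension plus $\aleph_0$. Use these sets in place of the $I_q$ and argue as before, with $M_1$ arbitrary.
\end{proof}

\subsection{Back to logical consequence}

The upper and lower bounds now combine to give the main results.

\begin{theorem}\label{degrees}
Let $T$ be a complete decidable theory with infinite models in a finite vocabulary.
\begin{enumerate}
\item If $T$ is $\omega$-stable and non-multidimensional, then $\Cn(T)$ is
\begin{enumerate}
\item $\Pi^0_1$-complete if $T$ is $\omega$-categorical;
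\item $\Sigma^1_1$-complete if $T$ is not $\omega$-categorical and has finitely many dimensions;
\item $\Pi^1_2$-complete if $T$ has infinitely many dimensions.
\end{enumerate}
\item In all other cases $\Cn(T)$ is $\Pi^2_2$-hard, and $T_3\models\psi_{\neg\mathrm{CH}}$ if and only if CH fails.
\item If $T$ is classifiable, non-multidimensional and not $\omega$-stable, then $\Cn(T)$ is $\Pi^2_2$-complete.
\item If $T$ is unstable, or superstable and multidimensional, then $\Cn(T)$ is $\Pi_2$-complete.
\item If $T$ is stable and not superstable, then true third order arithmetic reduces to $\Cn(T)$. If also $V=L$, then $\Cn(T)$ is $\Pi_2$-complete.
\end{enumerate}
\end{theorem}

\begin{proof}
The upper bounds in 1 and 3 are Corollary~\ref{upper}. For the lower bounds we use Proposition~\ref{hard}.

In 1(b), one model of $T$ omits a type realized in another, so $T$ captures $\omega$ by Lemma~\ref{hosts}(1). In 1(c), apply Proposition~\ref{many} with $\lambda=\omega$. In 4, $T$ captures every set, by Proposition~\ref{unstable} or by Proposition~\ref{many} and Lemma~\ref{hosts}(3). Part 5 follows from Proposition~\ref{strict}, since $\alpha\in\wf(N)$ implies $L_\alpha\in\wf(N)$.

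A theory not covered by 1 falls under 4 or 5, or else is superstable and not $\omega$-stable. In the last case Proposition~\ref{superstable} applies. So in every case it captures all the pairs $\langle V_{\omega+1},A\rangle$. This proves 2, and with it 3.
\end{proof}

In particular, the non-consequences of $T$ can be effectively axiomatized exactly in case 1(a).

\begin{theorem}\label{main}
For $T$ as above, the following are equivalent:
\begin{description}
\item[(I)] $T$ is $\omega$-stable and non-multidimensional.
\item[(II)] $\Cn(T)$ is definable in second order arithmetic.
\item[(III)] $\Cn(T)$ is the same in all set-generic extensions of the universe.
\end{description}
\end{theorem}

\begin{proof}
(I) and (II) are equivalent by parts 1 and 2 of Theorem~\ref{degrees}.

Condition (I) is $\Pi^1_2$. It says that $T$ is $\omega$-stable and that, for countable $M_0\prec M$, each non-algebraic type over $M$ is non-orthogonal to a type over $M_0$. So (I) is absolute by Shoenfield's Theorem. If it holds, the $\Pi^1_2$ formula of Corollary~\ref{upper} defines $\Cn(T)$ in every generic extension, and Shoenfield's Theorem gives (III). If it fails, part 2 of Theorem~\ref{degrees} applies in every generic extension. Since both CH and its negation can be forced, (III) fails.
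\end{proof}

\section{Examples and open questions}

\begin{example}
All five degrees occur for familiar theories. Infinite vector spaces over a fixed finite field give $\Pi^0_1$. Algebraically closed fields of a fixed characteristic give $\Sigma^1_1$, and so does $(\mathbb Q,+)$. The direct sum of infinitely many copies of $\mathbb Q/\mathbb Z$ has a dimension for each prime and gives $\Pi^1_2$. The group $(\mathbb Z,+)$ gives $\Pi^2_2$. Dense linear order, the random graph and the real field give $\Pi_2$. So do two $\omega$-stable theories: differentially closed fields of characteristic $0$, and an equivalence relation with infinitely many classes, all infinite.
\end{example}

\begin{example}
The sentence $\chi$ of the introduction is $\psi_{\neg\mathrm{CH}}$. It follows from $T_3$ in any generic extension in which CH fails. By Theorem~\ref{main} it therefore follows from $T_3$ outright when $T$ is $\omega$-stable and non-multidimensional. Under CH this one sentence detects the dividing line: $T_3\models\chi$ if and only if $T$ is $\omega$-stable and non-multidimensional.
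\end{example}

\begin{example}
Stronger premises do not help in the unstable case. Let $\Sigma$ be a set of $\tau$-sentences of $\df$ having a model with unstable first order theory. By Proposition~\ref{eso} and compactness, $\Sigma$ and that theory have common models of every infinite size, and arbitrarily saturated ones. The proof of Proposition~\ref{unstable} then shows that the sentences true in all sums of three models of $\Sigma$ form a $\Pi_2$-hard set.
\end{example}

The following questions remain.
\begin{enumerate}
\item Can $V=L$ be removed from Theorem~\ref{degrees}(5)?
\item Is $\Cn(T)$ $\Pi_2$-complete when $T$ is superstable and non-multidimensional with OTOP? Positive answers to this and the previous question would show that there are no degrees besides the five in the table.
\item The upper bounds hold for one summand, but our lower bounds use three. What is the classification for sentences about a single model of $T$?
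\end{enumerate}

\end{document}
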